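\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Mbar}{\overline{\mathcal M}}

\begin{document}

\begin{center}
{\Large\bf Polynomial-time approximation of Witten--Kontsevich numbers\\[2pt] from the Painlev\'e 1 hierarchy and topological recursion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We prove that every intersection number of $\psi$ classes on $\Mbar_{g,n}$ can be computed with relative error $\varepsilon$ by a deterministic algorithm whose running time is polynomial in $g$, $n$ and $1/\varepsilon$. No relation between $g$, $n$ and the exponents is assumed. The proof rests on a stability estimate which is uniform in $n$ and reaches exponential accuracy. It reduces the problem to one member of the Painlev\'e 1 hierarchy, chosen according to the required precision. The algorithm also applies to the correlators of the Airy curve at positive points and to Kontsevich's volumes.

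\tableofcontents

\section{Introduction}

The theorem of Witten \cite{Witten} and Kontsevich \cite{Kont} determines all the numbers
\begin{equation}\label{eq-WK}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad d_1+\dots+d_n=3g-3+n,
\end{equation}
by identifying their generating series with the logarithm of a KdV tau function. These numbers are also the output of the topological recursion \cite{EO} on the Airy curve, which is the local model at a generic ramification point of a spectral curve. Quantization offers another way to reach the output of the recursion. By the work of Iwaki \cite{Iwaki} in genus one, of Marchal and Orantin \cite{MO} and Eynard and Garcia-Failde \cite{EG} for hyper-elliptic curves, and its extension in \cite{EGMO}, this output is governed by an isomonodromic system with finitely many degrees of freedom.

A fixed finite-dimensional system can be expanded to high order quickly. The full family \eqref{eq-WK}, however, involves infinitely many times. Even after the exponents $0$ and $1$ have been removed, genus $g$ carries one number for each partition of $3g-3$, and tabulating them takes $\exp(\Theta(\sqrt g))$ steps. This raises a basic question. Given $g$ and $(d_1,\dots,d_n)$, can one find \eqref{eq-WK} to a prescribed accuracy in polynomial time?

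Two lines of work bear on this question. The first consists of exact recursions and formulas, such as those of \cite{DVV,LiuXu,BDY}. They give polynomial-time algorithms for fixed $n$, but to our knowledge none does so when $g$ and $n$ vary together.

The second concerns large genus. Delecroix, Goujard, Zograf and Zorich conjectured the leading asymptotics \cite{DGZZ} and obtained a lower bound \cite{DGZZ2}. Aggarwal proved the conjecture for $n=o(\sqrt g)$ \cite{Agg}. For fixed $n$, all orders in $1/g$ were described by Guo and Yang \cite{GY} and by Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski \cite{EGGGL}. Estimates uniform in $n$ were found by Guo, Norbury, Yang and Zagier for the Br\'ezin--Gross--Witten numbers \cite{GNYZ}; see \cite{GYZ} for Witten's numbers. These works show that a fixed order in $1/g$ only sees the small exponents. An approximation scheme needs more. The order must be allowed to grow with $g$, the error must be controlled for all $n$, and it must remain a relative error when many exponents vanish.

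This article answers the question affirmatively. The argument is organized as follows.

Section \ref{sec-TR} fixes the notation and writes the topological recursion of the Airy curve in normalized form. Section \ref{sec-KdV} recalls the two-point formula of Bertola, Dubrovin and Yang \cite{BDY} and turns it into an inequality between power series.

Section \ref{sec-stab} contains the key estimate, Theorem \ref{th-stab}. Write $U(\mathbf d)$ for the product of \eqref{eq-WK} by $\prod_i(2d_i+1)!!$. Suppose that $\mathbf d$ and $\mathbf d'$ have the same genus, that their entries are at least $2$, and that $\min(d_i,K)=\min(d_i',K)$ for all $i$. Then
\begin{equation}
\left|\frac{U(\mathbf d)}{U(\mathbf d')}-1\right|\le (5g)^6\left(\frac Kg\right)^{2K/3}.
\end{equation}
The right-hand side does not involve $n$, and it is exponentially small when $K$ is a fixed fraction of $g$. For $n=2$, decay of this kind can be read from Zograf's explicit formula \cite{Zograf}.

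We may therefore assume that at most one exponent exceeds $K$. In Section \ref{sec-P1}, such numbers are computed exactly from one member of the Painlev\'e 1 hierarchy. This is the isomonodromic system attached to the hyper-elliptic curves $y^2=x^{2K-1}+\cdots$.

Section \ref{sec-main} eliminates the exponents $0$ and $1$ without introducing signs, and proves the main result, Theorem \ref{th-main}. For polynomials $f_1,\dots,f_n$ with non-negative rational coefficients, the integral
\begin{equation}
\int_{\Mbar_{g,n}}f_1(\psi_1)\cdots f_n(\psi_n)
\end{equation}
admits a deterministic fully polynomial-time approximation scheme. Examples are given in Section \ref{sec-ex}, and an elementary counting lemma is proved in Appendix \ref{app-count}.

\medskip

The result has definite limits. It uses positivity throughout, and it concerns the Airy curve only. In particular, it does not address the analytic questions raised in \cite{MO} for spectral curves of positive genus. The running time is polynomial in $1/\varepsilon$, not in $\log(1/\varepsilon)$, and its exponents are large. The Weil--Petersson volumes are a natural next case, for which one would need an analogue of Proposition \ref{prop-bounds} in the presence of $\kappa_1$.

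\section{The Airy curve and topological recursion}\label{sec-TR}

\subsection{Intersection numbers and normalization}

\begin{definition}[Admissible and reduced tuples]
A tuple $\mathbf d=(d_1,\dots,d_n)$ of non-negative integers, with $n\ge1$, is \emph{admissible} if $\sum_i(d_i-1)=3g-3$ for an integer $g\ge0$, called its genus. An admissible tuple is \emph{reduced} if all its entries are at least $2$.
\end{definition}

The weight of any tuple is $w(\mathbf d)=\sum_i(2d_i+1)$. If $\mathbf d$ is admissible, then
\begin{equation}
X(\mathbf d):=\tfrac13w(\mathbf d)=2g-2+n
\end{equation}
is a positive integer. A reduced tuple satisfies
\begin{equation}\label{eq-reduced}
g\ge2,\qquad n\le 3g-3,\qquad X\le5g,\qquad n\le \tfrac35X .
\end{equation}

\begin{definition}[Normalized numbers]
For $\mathbf d$ admissible of genus $g$, with $X=X(\mathbf d)$, set
\begin{equation}
U(\mathbf d):=\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n(2d_i+1)!!,
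\qquad
C(\mathbf d):=\frac{4^g\,U(\mathbf d)}{3^{X}(X-1)!}.
\end{equation}
Both are zero for tuples which are not admissible, including those with a negative entry.
\end{definition}

The normalization $C$ follows \cite{GNYZ,GYZ}. With a suitable choice of the sign of $y$, the correlators of the Airy curve $x=z^2/2$, $y^2=2x$ are
\begin{equation}\label{eq-omega}
\omega_{g,n}(z_1,\dots,z_n)=\sum_{d_1+\dots+d_n=3g-3+n}U(\mathbf d)\prod_{i=1}^n\frac{dz_i}{z_i^{2d_i+2}} .
\end{equation}

\subsection{The recursion}

On this curve, the topological recursion is the relation of Dijkgraaf, Verlinde and Verlinde \cite{DVV}. The initial values, for $X=1$, are $U(0,0,0)=1$ and $U(1)=1/8$. Write $\mathbf d_S=(d_j)_{j\in S}$ for a finite set $S$. If $(k,\mathbf d_S)$ is admissible and $X=X(k,\mathbf d_S)\ge2$, then
\begin{equation}\label{eq-DVV}
\begin{split}
U(k,\mathbf d_S)={}&\sum_{j\in S}(2d_j+1)\,U(k+d_j-1,\mathbf d_{S\setminus j})\\
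&+\frac12\sum_{a+b=k-2}\Big[U(a,b,\mathbf d_S)+\sum_{I\sqcup J=S}U(a,\mathbf d_I)\,U(b,\mathbf d_J)\Big].
\end{split}
\end{equation}
By induction, $8^{X(\mathbf d)}U(\mathbf d)$ is a non-negative integer. The cases $k=0$ and $k=1$ are the string and dilaton equations.

Put $Y=X-1$. The normalized form of \eqref{eq-DVV} is
\begin{equation}\label{eq-DVVC}
\begin{split}
C(k,\mathbf d_S)={}&\sum_{j\in S}\frac{2d_j+1}{3Y}\,C(k+d_j-1,\mathbf d_{S\setminus j})+\frac{2}{3Y}\sum_{a+b=k-2}C(a,b,\mathbf d_S)\\
&+\frac16\sum_{a+b=k-2}\ \sum_{I\sqcup J=S}\frac{C(a,\mathbf d_I)\,C(b,\mathbf d_J)}{X_1X_2\binom{Y}{X_1}} .
\end{split}
\end{equation}
The last sum runs over pairs of admissible tuples, with $X_1=X(a,\mathbf d_I)$ and $X_2=X(b,\mathbf d_J)$. One has $X_1+X_2=Y$.

\begin{lemma}\label{lem-sum}
Discard the terms with a negative entry from the first line of \eqref{eq-DVVC}. If $k\ge1$, the remaining coefficients add up to $1$. If $k=0$, they add up to $(3X-p)/(3X-3)$, where $p$ is the number of zeros in $(k,\mathbf d_S)$.
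\end{lemma}

\begin{proof}
For $k\ge1$, the numerators add up to $3X-(2k+1)+2(k-1)=3Y$. For $k=0$, they add up to the weight of the non-zero entries, which is $3X-p$.
\end{proof}

\section{KdV flows and the two-point formula}\label{sec-KdV}

\subsection{Times and resolvent}

Introduce times $t_0,t_1,\dots$ and the series
\begin{equation}
F=\sum_{g\ge0}F_g,\qquad F_g=\sum_{n\ge1}\frac1{n!}\sum_{\mathbf d}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,t_{d_1}\cdots t_{d_n}.
\end{equation}
A monomial occurs in at most one $F_g$, so $F$ is well defined. We write $\partial_a=\partial/\partial t_a$ and denote $\partial_0$ by a prime. For $a,b\ge0$, let
\begin{equation}
\Omega_{a,b}=(2a+1)!!\,(2b+1)!!\,\partial_a\partial_bF,\qquad r_a=\Omega_{a,0},\qquad u=r_0,\qquad
R_\lambda=1+\sum_{a\ge0}\frac{r_a}{\lambda^{a+1}} .
\end{equation}
We use the KdV hierarchy only through the following known identity.

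\begin{proposition}[Two-point formula \cite{BDY}]
One has
\begin{equation}\label{eq-BDY}
(\lambda-\mu)^2\sum_{a,b\ge0}\frac{\Omega_{a,b}}{\lambda^{a+1}\mu^{b+1}}
=(\lambda+\mu-4u)R_\lambda R_\mu+\tfrac12\big(R_\lambda'R_\mu'-R_\lambda''R_\mu-R_\lambda R_\mu''\big)-\lambda-\mu .
\end{equation}
\end{proposition}

Three consequences are needed. For $a,b\ge0$, the coefficient of $\lambda^{-a-1}\mu^{-b-1}$ gives
\begin{equation}\label{eq-second}
\begin{split}
\Delta_{a,b}:={}&\Omega_{a+2,b}-2\Omega_{a+1,b+1}+\Omega_{a,b+2}\\
={}&r_{a+1}r_b+r_ar_{b+1}+\tfrac12r_a'r_b'-\big(2ur_a+\tfrac12r_a''\big)r_b-r_a\big(2ur_b+\tfrac12r_b''\big).
\end{split}
\end{equation}
For $a\ge 0$, the coefficient of $\lambda^{-a-1}\mu^0$ gives
\begin{equation}\label{eq-one}
\Omega_{a,1}+3ur_a+\tfrac12r_a''=3r_{a+1}.
\end{equation}
Finally, set $\mu=\lambda$ and take the coefficient of $\lambda^{-a}$. With $r_{-1}=1$ and indices $i,j\ge-1$, this gives
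\begin{equation}\label{eq-GD}
2\sum_{i+j=a-1}r_ir_j=\sum_{i+j=a-2}\big(4u\,r_ir_j+r_ir_j''-\tfrac12r_i'r_j'\big),\qquad a\ge1 .
\end{equation}
The series $r_a$ enters \eqref{eq-GD} only through the term $4r_a$ on the left. It is thus determined by $r_0,\dots,r_{a-1}$.

\subsection{Positivity}

Write $A\preceq B$ if all the coefficients of $B-A$ are non-negative.

\begin{lemma}\label{lem-major}
For all $a,b\ge0$,
\begin{equation}
\pm\Delta_{a,b}\preceq 2r_{a+1}r_b+2r_ar_{b+1}+\tfrac12r_a'r_b' .
\end{equation}
\end{lemma}

\begin{proof}
All derivatives of $F$ have non-negative coefficients. Hence \eqref{eq-one} implies
\[
0\preceq 2ur_a+\tfrac12r_a''\preceq3r_{a+1}.
\]
Insert this inequality, and the same one for $b$, into \eqref{eq-second}.
\end{proof}

\section{Stability of the intersection numbers}\label{sec-stab}

Both \eqref{eq-DVVC} and Lemma \ref{lem-major} lead to sums over the ways of sharing the marked points between two factors. There are exponentially many such ways, and each is damped by a binomial coefficient. The next lemma shows that the damping prevails when all exponents are at least $2$. It is proved in Appendix \ref{app-count}.

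\begin{lemma}\label{lem-count}
Let $j,Y,K$ be integers with $1\le j\le Y/2$ and $K\ge0$. Let $\mathbf d_S$ have entries at least $2$ and weight at most $3Y$. Denote by $N_K(j)$ the number of subsets $I\subset S$ such that $w(\mathbf d_I)\le3j-2K$. Then
\begin{equation}
\frac{N_0(j)}{\binom Yj}\le\sqrt{8j}\,\Big(\frac35\Big)^j,
\qquad\text{and}\qquad
\frac{N_K(j)}{\binom Yj}\le\sqrt{8j}\,\Big(\frac{2K}Y\Big)^{2K/3}\quad\text{for }K\ge1 .
\end{equation}
\end{lemma}

\subsection{Uniform bounds}

Bounds which are off by a power of $X$ suffice for our purpose. We obtain them by viewing the linear part of \eqref{eq-DVVC} as an average and applying the recursion to the smallest exponent. This idea comes from \cite{DGZZ2,Agg,GNYZ}.

\begin{proposition}\label{prop-bounds}
Every admissible tuple satisfies $C(\mathbf d)\le X(\mathbf d)/3$. If at most two of its entries vanish, it also satisfies $C(\mathbf d)\ge1/6$.
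\end{proposition}

\begin{proof}
We use induction on $X$. For $X=1$, the values are $C(0,0,0)=1/3$ and $C(1)=1/6$. For $X\ge2$, write the tuple as $(k,\mathbf d_S)$, where $k$ is a smallest entry, and apply \eqref{eq-DVVC}.

\emph{Lower bound.} Consider the tuples with non-negative entries in the first line. Each has at most two zeros. Indeed, if $k\ge1$, only $a$ and $b$ can vanish. If $k=0$, one zero is removed and at most one is created. For each of these tuples, $\sum_i(d_i-1)$ is then a multiple of $3$ which is at least $-2$, so the tuple is admissible. By Lemma \ref{lem-sum}, their coefficients add up to at least $1$. The second line is non-negative, and the lower bound follows.

\emph{Upper bound.} If $k\le1$, the second line is absent, and Lemma \ref{lem-sum} gives
\[
C(k,\mathbf d_S)\le\frac{3X-1}{3X-3}\cdot\frac{X-1}3\le\frac X3 .
\]
If $k\ge2$, the first line is at most $(X-1)/3$, and $\mathbf d_S$ satisfies the assumptions of Lemma \ref{lem-count}. Group the terms of the second line according to $j=\min(X_1,X_2)$. When $X_1=j$, the subset $I$ has weight at most $3j$, and it determines $a$, $b$ and $J$. The same holds for $J$ when $X_2=j$. By the induction hypothesis and $\sqrt j\le(j+1)/2$, the second line is at most
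\[
\frac1{54}\sum_{1\le j\le Y/2}\frac{2N_0(j)}{\binom Yj}
\le\frac{\sqrt8}{27}\sum_{j\ge1}\frac{j+1}2\Big(\frac35\Big)^j
=\frac{\sqrt8}{27}\cdot\frac{21}8<\frac13 . \qedhere
\]
\end{proof}

\subsection{Redistribution of the large exponents}

\begin{theorem}[Stability]\label{th-stab}
Let $K\ge2$ be an integer. Let $\mathbf d$ and $\mathbf d'$ be reduced tuples with the same length and the same genus $g$, such that $\min(d_i,K)=\min(d'_i,K)$ for all $i$. Then
\begin{equation}
\left|\frac{U(\mathbf d)}{U(\mathbf d')}-1\right|\le(5g)^6\Big(\frac Kg\Big)^{2K/3}.
\end{equation}
\end{theorem}

\begin{proof}
Call an entry large if it is at least $K$. The two tuples have the same sum, so they coincide unless they have at least two large entries. Assume that they do. Their common length $n$ is then at least $2$, so that $X=2g-2+n\ge2g$ and
\[
\delta:=\Big(\frac{2K}X\Big)^{2K/3}\le\Big(\frac Kg\Big)^{2K/3}.
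\]

\emph{Step 1: second differences.} Fix a tuple $\mathbf e_S$ of $n-2$ entries, all at least $2$, and an integer $m\ge2K$ such that $(K,m-K,\mathbf e_S)$ has genus $g$. Define
\[
\chi(a)=C(a,m-a,\mathbf e_S),\qquad K\le a\le m-K .
\]
Take $a,b\ge K$ with $a+b+2=m$. Apply $\prod_{i\in S}(2e_i+1)!!\,\partial_{e_i}$ to Lemma \ref{lem-major}, set all times to zero, and multiply by $4^g/(3^X(X-1)!)$. The left-hand side becomes
\[
\pm\big(\chi(a+2)-2\chi(a+1)+\chi(a)\big).
\]
By the Leibniz rule, the three products on the right become sums over $I\sqcup J=S$ of
\[
U(0,a+1,\mathbf e_I)\,U(0,b,\mathbf e_J),\qquad
U(0,a,\mathbf e_I)\,U(0,b+1,\mathbf e_J),\qquad
U(0,0,a,\mathbf e_I)\,U(0,0,b,\mathbf e_J).
\]
For a non-zero term, let $X_i$, $g_i$ and $C_i$, with $i=1,2$, be the quantities attached to its two factors. Adding the weights gives $X_1+X_2=X$. Counting the entries then gives $g_1+g_2=g$ in the first two sums and $g_1+g_2=g-1$ in the third. After normalization, the term equals
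\[
\nu\,\frac{C_1C_2}{X_1X_2}\cdot\frac{X}{\binom X{X_1}}\le\frac{\nu X}{9\binom X{X_1}},
\]
where $\nu=1,1,4$ in the three cases. The inequality is Proposition \ref{prop-bounds}.

Each factor contains a large entry besides those taken from $\mathbf e_S$. If that factor has $X_i=j$, its share of $\mathbf e_S$ has weight at most $3j-2K$. Apply Lemma \ref{lem-count} with $Y=X$ to the factor with the smaller $X_i$. In each of the three sums, the non-zero terms satisfy
\[
\sum\frac1{\binom X{X_1}}\le2\sum_{1\le j\le X/2}\sqrt{8j}\;\delta\le2X^{3/2}\delta .
\]
The coefficients in Lemma \ref{lem-major} are $2$, $2$ and $\frac12$. Therefore
\begin{equation}\label{eq-eta}
|\chi(a+2)-2\chi(a+1)+\chi(a)|\le(2+2+2)\cdot\frac X9\cdot2X^{3/2}\delta=\frac43X^{5/2}\delta=:\eta .
\end{equation}

\emph{Step 2: transfer between two entries.} By symmetry, $\chi(K)=\chi(m-K)$. The two sequences
\[
a\longmapsto\frac\eta2(a-K)(m-K-a)\pm\big(\chi(a)-\chi(K)\big)
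\]
vanish at both ends of $[K,m-K]$ and are concave by \eqref{eq-eta}. Hence they are non-negative. Since $m\le3X/2$, we obtain
\begin{equation}\label{eq-transfer}
|\chi(a)-\chi(K)|\le\frac{\eta m^2}8\le\frac38X^{9/2}\delta .
\end{equation}

\emph{Step 3: conclusion.} Select one position carrying a large entry. Lower the other large entries to $K$ one at a time, adding the excess to the selected position. All the intermediate tuples are reduced, of genus $g$ and length $n$. This takes $\mathbf d$ and $\mathbf d'$ to the same tuple, in at most $n\le3X/5$ steps each. By \eqref{eq-transfer},
\[
|C(\mathbf d)-C(\mathbf d')|\le\frac9{20}X^{11/2}\delta .
\]
Divide by $C(\mathbf d')\ge1/6$ and use $X\le5g$. The relative error is at most $\frac{27}{10}(5g)^{11/2}\delta$, and $\frac{27}{10}\le\sqrt{5g}$ because $g\ge2$.
\end{proof}

\section{Reduction to the Painlev\'e 1 hierarchy}\label{sec-P1}

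Theorem \ref{th-stab} leaves us with tuples having at most one entry above $K$. These can be computed exactly. Differentiate the string equation
\[
F'=\frac{t_0^2}2+\sum_{k\ge0}t_{k+1}\partial_kF
\]
with respect to $t_0$, then set $t_1=0$ and $t_k=0$ for $k>K$. The result is
\begin{equation}\label{eq-P1}
u=t_0+\sum_{k=2}^K\frac{t_k\,r_{k-1}}{(2k-1)!!}.
\end{equation}
By \eqref{eq-GD}, this is an ordinary differential equation of order $2K-2$ for $u$. It belongs to the Painlev\'e 1 hierarchy, and for $K=2$ it is the first Painlev\'e equation up to an affine change of variables.

Give $t_k$ the degree $k-1$ for $k\ge2$, and give $t_0$ the degree $0$. Let $P=P(g,K)$ be the number of monomials in $t_2,\dots,t_K$ of degree at most $3g-3$. Each exponent in such a monomial is less than $3g$. Moreover, an integer $m$ has at most $e^{\pi\sqrt{2m/3}}$ partitions. Hence
\begin{equation}\label{eq-P}
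P\le\min\Big((3g)^K,\;3g\,e^{\pi\sqrt{2g}}\Big).
\end{equation}

\begin{proposition}\label{prop-exact}
Let $g\ge2$ and $2\le K\le3g-2$. The numbers $U(\mathbf d)$, for all reduced tuples of genus $g$ with at most one entry greater than $K$, taken up to permutation, can be computed exactly in $g^{O(1)}P^2$ bit operations.
\end{proposition}

\begin{proof}
Restrict all series as in \eqref{eq-P1}, and drop the terms of degree greater than $3g-3$. We compute $r_0,\dots,r_{3g-1}$ degree by degree. Suppose that they are known in degrees less than $m$. Each $t_k$ with $k\ge2$ has positive degree, so \eqref{eq-P1} gives the part of degree $m$ of $r_0=u$. Then \eqref{eq-GD} gives the parts of degree $m$ of $r_1,r_2,\dots$ in turn.

The condition $\sum_i(d_i-1)\ge-3$ shows that the part of degree $m$ of $r_a$ involves $t_0$ to a power at most $a+m+1$. Each truncated series thus has $O(gP)$ coefficients, and the computation uses $g^{O(1)}P^2$ arithmetic operations.

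Every coefficient is a number $U(\mathbf e)$ with $X(\mathbf e)=O(g)$, divided by $O(g)$ factorials and double factorials of integers of size $O(g)$. We know that $8^{X(\mathbf e)}U(\mathbf e)$ is an integer, and Proposition \ref{prop-bounds} bounds it. So the coefficients have a common denominator, and corresponding numerators, with $g^{O(1)}$ bits. The same is true of the partial sums met in \eqref{eq-GD} and \eqref{eq-P1}.

Equation \eqref{eq-one} now gives the truncation of $\Omega_{a,1}$ for $a\le3g-2$. A tuple as in the statement can be written $(a,\mathbf d_S)$, with $a\le3g-2$ and $2\le d_i\le K$ for $i\in S$. The monomial $\prod_{i\in S}t_{d_i}$ has degree at most $3g-3$, and its coefficient in $\Omega_{a,1}$ determines $U(1,a,\mathbf d_S)$. By the dilaton equation, the latter equals $3X(a,\mathbf d_S)\,U(a,\mathbf d_S)$.
\end{proof}

\section{The approximation scheme}\label{sec-main}

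Let $n\ge1$ and $2g-2+n>0$. Given polynomials $f_i(\psi)=\sum_{d=0}^{3g-3+n}f_{i,d}\,\psi^d$, define
\begin{equation}
\mathcal J=\int_{\Mbar_{g,n}}\prod_{i=1}^nf_i(\psi_i),\qquad
\varphi_i(v)=\sum_df_{i,d}\frac{v^d}{d!}.
\end{equation}

\subsection{Elimination of the exponents $0$ and $1$}

Theorem \ref{th-stab} only applies to reduced tuples. We therefore need to express $\mathcal J$ through reduced tuples, with coefficients which are non-negative and which factorize over the marked points. The change of variables of Itzykson and Zuber \cite{IZ}, followed by Lagrange inversion, achieves both.

For $\mathbf k\in\mathbb Z_{\ge0}^n$, let $m$, $p$ and $l$ be the numbers of entries equal to $0$, equal to $1$, and at least $2$, respectively. Write $(c)_p=c(c+1)\cdots(c+p-1)$, and let $[v^m]$ denote extraction of a coefficient.

\begin{lemma}\label{lem-IZ}
For $g\ge2$,
\begin{equation}\label{eq-core}
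\mathcal J=\sum_{\mathbf k\in\mathbb Z_{\ge0}^n}m!\,(2g-3+l)_p\,\Big\langle\prod_{i:\,k_i\ge2}\tau_{k_i}\Big\rangle_g\;[v^m]\prod_{i=1}^n\varphi_i^{(k_i)}(v).
\end{equation}
The bracket is zero unless its indices form a reduced tuple of genus $g$.
\end{lemma}

\begin{proof}
Let $I_k(v)=\sum_{j\ge0}t_{k+j}v^j/j!$, and let $v_*$ be the formal solution of $v_*=I_0(v_*)$. The formula of \cite{IZ} is
\begin{equation}\label{eq-IZ}
F_g=\sum_{l\ge1}\frac1{l!}\sum_{k_1,\dots,k_l\ge2}\langle\tau_{k_1}\cdots\tau_{k_l}\rangle_g\,
\frac{I_{k_1}(v_*)\cdots I_{k_l}(v_*)}{(1-I_1(v_*))^{2g-2+l}} .
\end{equation}
We recall why it holds. The operator $\mathcal S=\partial_0-\sum_kt_{k+1}\partial_k$ satisfies $\mathcal Sv_*=1$ and $\mathcal S(I_k(v_*))=0$ for $k\ge1$. It therefore annihilates the right-hand side, and it annihilates $F_g$ by the string equation. So it suffices to compare the two sides at $t_0=0$. There $v_*=0$ and $I_k(v_*)=t_k$, and \eqref{eq-IZ} follows from the dilaton equation.

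Now substitute $t_d=\sum_i\xi_if_{i,d}$, where the $\xi_i$ commute and $\xi_i^2=0$. The coefficient of $\xi_1\cdots\xi_n$ in $F_g$ is $\mathcal J$, and $I_k=\sum_i\xi_i\varphi_i^{(k)}$. Lagrange inversion \cite{Gessel} gives, for any polynomial $G$,
\begin{equation}\label{eq-Lagrange}
\frac{G(v_*)}{1-I_1(v_*)}=\sum_{m\ge0}[v^m]\,I_0(v)^m\,G(v).
\end{equation}
Apply this to
\[
G=I_{k_1}\cdots I_{k_l}\,(1-I_1)^{-(2g-3+l)}=I_{k_1}\cdots I_{k_l}\sum_{p\ge0}(2g-3+l)_p\,\frac{I_1^p}{p!}.
\]
Extracting $\xi_1\cdots\xi_n$ amounts to assigning each label $i$ to one factor. The orderings of the labels cancel $1/l!$ and $1/p!$, and they produce the factor $m!$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Approximation in polynomial time]\label{th-main}
There is a deterministic algorithm with the following specification. Its input consists of $g$ and $n$, of polynomials $f_1,\dots,f_n$ with non-negative rational coefficients, and of a rational number $\varepsilon\in(0,1)$. Its output is a rational number $\widetilde{\mathcal J}$ such that
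\begin{equation}
|\widetilde{\mathcal J}-\mathcal J|\le\varepsilon\,\mathcal J .
\end{equation}
The number of bit operations is polynomial in $g$, $n$, $1/\varepsilon$ and the bit length of the input.
\end{theorem}

\begin{proof}
\emph{Genus $0$ and $1$.} In these cases $\mathcal J$ is computed exactly. In genus $0$, the intersection numbers are multinomial coefficients, so
\[
\mathcal J=(n-3)!\,[v^{n-3}]\prod_i\varphi_i(v).
\]
In genus $1$, the argument given for \eqref{eq-IZ} shows that $F_1=-\frac1{24}\log(1-I_1(v_*))$. Then \eqref{eq-Lagrange} yields
\[
\mathcal J=\frac1{24}\sum_{p=1}^nc_p\,(n-p)!\;[\beta^pv^{n-p}]\prod_i\big(\varphi_i(v)+\beta\varphi_i'(v)\big),
\]
where $c_1=1$ and $c_p=-(p-2)!$ for $p\ge2$. Both expressions can be evaluated in polynomial time. From now on $g\ge2$.

\emph{Choice of $K$.} Let $K_0$ be the least integer such that $g^{K_0}\ge(5g)^{18}\varepsilon^{-3}$. Then $K_0\ge 19$ and
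\begin{equation}\label{eq-K0}
g^{K_0}\le g\,(5g)^{18}\varepsilon^{-3}.
\end{equation}
Take $K=K_0$ if $K_0^2\le g$, and $K=3g-2$ otherwise. In the first case, \eqref{eq-P} gives $P\le g^{2K_0}$. In the second case, it gives $P\le3g\,e^{\pi\sqrt2K_0}\le3g\cdot g^{7K_0}$. By \eqref{eq-K0}, in both cases
\begin{equation}\label{eq-Ppoly}
P\le(g/\varepsilon)^{O(1)}.
\end{equation}

\emph{Definition of the output and accuracy.} Attach to a reduced tuple $\mathbf e$ of genus $g$ the monomial $M(\mathbf e)=\prod_it_{\min(e_i,K)}$. Let $\mathbf e^*$ be the tuple obtained as in Step 3 of the proof of Theorem \ref{th-stab}, by moving all the excess over $K$ to a single entry. If no entry reaches $K$, let $\mathbf e^*=\mathbf e$. Up to permutation, $\mathbf e^*$ depends only on $g$ and $M(\mathbf e)$, so we may set
\[
\widetilde U(M(\mathbf e)):=U(\mathbf e^*).
\]
Proposition \ref{prop-exact} computes all these values. They satisfy
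\begin{equation}\label{eq-approx}
|\widetilde U(M(\mathbf e))-U(\mathbf e)|\le\varepsilon\,U(\mathbf e).
\end{equation}
Indeed, if $K=K_0\le\sqrt g$, Theorem \ref{th-stab} bounds the relative error by $(5g)^6g^{-K_0/3}\le\varepsilon$. If $K=3g-2$, no entry exceeds $K$, so $\mathbf e^*=\mathbf e$.

Define $\widetilde{\mathcal J}$ by replacing each bracket $\langle\prod_i\tau_{e_i}\rangle_g$ in \eqref{eq-core}, for $\mathbf e$ reduced of genus $g$, with $\widetilde U(M(\mathbf e))/\prod_i(2e_i+1)!!$. Every term of \eqref{eq-core} is non-negative. Hence \eqref{eq-approx} gives $|\widetilde{\mathcal J}-\mathcal J|\le\varepsilon\mathcal J$.

\emph{Running time.} With auxiliary variables $\alpha$, $\beta$ and $s$, form the product
\begin{equation}
\mathcal G=\prod_{i=1}^n\Bigg(\alpha\,\varphi_i(v)+\beta\,\varphi_i'(v)+\sum_{k=2}^{3g-2}\frac{s^{k-1}\,t_{\min(k,K)}}{(2k+1)!!}\,\varphi_i^{(k)}(v)\Bigg)
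\quad\bmod\ (s^{3g-2},\,v^{n+1}).
\end{equation}
The coefficient of $s^{3g-3}$ selects the vectors $\mathbf k$ whose entries greater than $1$ form a tuple of genus $g$. Therefore
\begin{equation}
\widetilde{\mathcal J}=\sum_{m,p,M}m!\,(2g-3+n-m-p)_p\;\widetilde U(M)\;\big[\alpha^m\beta^pv^ms^{3g-3}M\big]\,\mathcal G ,
\end{equation}
where the sum runs over the non-zero coefficients.

Multiply the $n$ factors one after the other, truncating at each stage. In any monomial, the degree in $t_2,\dots,t_K$ is at most the exponent of $s$, hence at most $3g-3$. So each partial product has at most $3g(n+1)^3P$ terms. Its coefficients have polynomial bit length. To see this, clear the denominators of each factor, and bound the numerators by evaluating all variables at $1$. Together with Proposition \ref{prop-exact} and \eqref{eq-Ppoly}, this proves the bound on the running time.
\end{proof}

\section{Examples}\label{sec-ex}

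\subsection{Individual intersection numbers}

With $f_i=\psi^{d_i}$, Theorem \ref{th-main} approximates any number \eqref{eq-WK} with relative error $\varepsilon$ in time polynomial in $g$, $n$ and $1/\varepsilon$. In particular, for each fixed $c$, the accuracy $(g+n)^{-c}$ is reached in time polynomial in $g+n$.

Stability is already visible in genus $3$. The known values
\[
\langle\tau_2\tau_6\rangle_3=\frac{77}{414720},\qquad
\langle\tau_3\tau_5\rangle_3=\frac{503}{1451520},\qquad
\langle\tau_4\tau_4\rangle_3=\frac{607}{1451520}
\]
give $U(2,6)\approx376.35$, $U(3,5)\approx378.23$ and $U(4,4)\approx373.45$. For $a=b=3$ and vanishing times, \eqref{eq-second} becomes
\[
2U(3,5)-2U(4,4)=\tfrac12U(0,0,3)^2=\frac{1225}{128},
\]
in agreement with these values.

\subsection{Correlators of the Airy curve}

For positive rational numbers $z_1,\dots,z_n$, take $f_{i,d}=(2d+1)!!\,z_i^{-2d-2}$. By \eqref{eq-omega},
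\[
\mathcal J=\frac{\omega_{g,n}(z_1,\dots,z_n)}{dz_1\cdots dz_n}.
\]
The output of the topological recursion at these points can thus be approximated in time polynomial in both $g$ and $n$, although \eqref{eq-omega} has $\binom{3g-4+2n}{n-1}$ terms.

\subsection{Kontsevich's volumes}

For positive rational numbers $L_1,\dots,L_n$, take $f_{i,d}=L_i^{2d}/(2^dd!)$. Then
\[
\mathcal J=\int_{\Mbar_{g,n}}\exp\Big(\frac12\sum_{i=1}^nL_i^2\psi_i\Big).
\]
Up to a power of $2$ fixed by the choice of measure, this is the volume of the space of metric ribbon graphs of genus $g$ with boundary lengths $L_1,\dots,L_n$ \cite{Kont}. Theorem \ref{th-main} gives a deterministic fully polynomial-time approximation scheme for it.

\appendix

\section{Proof of Lemma \ref{lem-count}}\label{app-count}

Set
\[
\theta=\frac j{Y-j}\in(0,1],\qquad E=\theta^{-j}(1+\theta)^Y=\frac{Y^Y}{j^j(Y-j)^{Y-j}} .
\]
Each entry has weight at least $5$. Hence $|S|\le3Y/5$, and a subset counted by $N_K(j)$ has at most $(3j-2K)/5$ elements. It follows that
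\[
N_K(j)\le\sum_{I\subset S}\theta^{|I|-(3j-2K)/5}=\theta^{-(3j-2K)/5}(1+\theta)^{|S|}\le\theta^{2K/5}E^{3/5}.
\]
The classical entropy estimate \cite[Ch.~10, Lemma 7]{MS} states that
\[
\binom Yj\ge E\sqrt{\frac{Y}{8j(Y-j)}}\ge\frac E{\sqrt{8j}} .
\]
Therefore
\begin{equation}\label{eq-app}
\frac{N_K(j)}{\binom Yj}\le\sqrt{8j}\,\Big(\frac{\theta^K}E\Big)^{2/5}.
\end{equation}

For fixed $j$, the quantity $E$ increases with $Y$ and equals $4^j$ at $Y=2j$. Since $4^{-2/5}<3/5$, the case $K=0$ follows from \eqref{eq-app}.

Let $K\ge1$. We may assume that $j\ge2K/3$, since otherwise $N_K(j)=0$. Put $q=5K/3$, so that $K+j\ge q$. We have $\theta\le2j/Y\le1$ and $E\ge(Y/j)^j$. Thus
\[
\frac{\theta^K}E\le\Big(\frac{2j}Y\Big)^{K+j}2^{-j}\le\Big(\frac2Y\Big)^qj^q\,2^{-j}
\le\Big(\frac{2q}{e\,Y\log2}\Big)^q\le\Big(\frac{2K}Y\Big)^{5K/3}.
\]
The third inequality uses the maximum of $x^q2^{-x}$, attained at $x=q/\log2$. The last one uses $e\log2>5/3$. Substituting into \eqref{eq-app} completes the proof. \qed

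\end{document}
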